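\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\K}{\mathbb{K}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\kar}{char}

\begin{document}

\title[A classification of operator identities]{A classification of operator identities\\ on unital associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be a field. We determine all identities of Rota--Baxter type and of differential type on unital associative $\K$-algebras whose rewriting terminates term by term. There is no bound on the degree, and arbitrary constants $P^n(1)$, $D^n(1)$ may occur. For Rota--Baxter type, the fourteen families conjectured by Gao, Guo, Sit and Zheng form the complete answer if and only if $\kar(\K)\neq2$; in characteristic two there are exactly five more. For differential type there are six normal forms, up to adding a two-sided multiplication by constants to the operator. The termination hypothesis is needed: when termination may rely on cancellation, the Rota--Baxter conjecture fails over every field, and there are families of arbitrarily large dimension.
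\end{abstract}

\maketitle

\section{Introduction}
This article classifies the identities
\[
P(x)P(y)=P(B(x,y))\qquad\text{and}\qquad D(xy)=N(x,y)
\]
which may serve as consistent rewriting rules for a linear operator on a unital associative algebra. These are the two cases of Rota's classification problem~\cite{Rota} for which conjectural answers have been proposed.

After early work of Freeman~\cite{Freeman}, the problem was made precise by Guo, Sit and Zhang~\cite{GSZ}. Symbolic computation in low degree led them to conjecture two complete lists: six families of \emph{differential type} and fourteen of \emph{Rota--Baxter type}. The second class received its present definition in~\cite{GGSZ}, where the conjecture is restated and the fourteen families are shown to qualify. The survey~\cite{GGZ} records both lists as lists in degree at most two, and leaves completeness open. See~\cite{GG} for the general framework, and~\cite{BE} for a different classification in fixed degree.

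Most of the conjectured families involve the constant $P(1)$ or $D(1)$, so any proof has to control words built from such constants. We do so when the rewriting terminates \emph{termwise}, that is, without help from cancellation between terms. All the conjectured identities have this property. We prove that
\begin{enumerate}
\item under this hypothesis, the fourteen families are complete precisely when $\kar(\K)\neq2$, and we find the remaining ones in characteristic two (Section~\ref{Main result});
\item under the same hypothesis, the identities of differential type have six normal forms (Section~\ref{Differential});
\item with the definition of~\cite{GGSZ} taken literally, so that cancellation is allowed, the Rota--Baxter conjecture is false over every field, and no finite list of families with finitely many parameters can replace it (Section~\ref{Cancellation}).
\end{enumerate}
We do not classify the identities which fail to terminate termwise.

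The method has a parallel in the characterisation of Lie algebras by Garc\'ia-Mart\'inez and Van~der Linden~\cite{GMVdL}. They use Gray's description~\cite{Gray} of algebraic exponentiation: a canonical morphism out of a binary sum must be invertible. On free objects, surjectivity of this morphism gives an identity with unknown coefficients, and injectivity forbids two different expressions for one element. Passing to homogeneous components then isolates the equations that matter. Subsection~\ref{Sums} explains which sums play a similar role here.

\subsection{Words}
Fix a field $\K$. A \defn{word} is an element of the free monoid with a unary operation $P$ on a set of \defn{letters}. A \defn{polynomial} is a $\K$-linear combination of words, which are its \defn{monomials}. A \defn{bracket} is a word of the form $P(u)$. The \defn{degree} of a word is its number of occurrences of $P$, and the degree of a polynomial is the largest degree of its monomials. A word without letters is a \defn{constant}. We put $e_n=P^n(1)$ and $e=e_1$.

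\subsection{Rota--Baxter type}
Call a word \defn{reduced} when no two brackets in it are adjacent. Let $B(x,y)$ be a combination of reduced words in the letters $x$ and $y$, each occurring exactly once. A \defn{rewriting step} chooses a monomial of a polynomial, replaces a subword $P(u)P(v)$ of it by $P(B(u,v))$, and collects like terms. Here $u$ and $v$ may be~$1$. Following~\cite{GGSZ}, $B$ is of \defn{Rota--Baxter type} when there is no infinite sequence of steps, and the \defn{associator} $B(B(u,v),w)-B(u,B(v,w))$ rewrites to zero for all words $u$, $v$, $w$.

The conjectured list is the following, where $c$, $\lambda\in\K$. By~\cite[Section~5]{GGSZ}, each of its members is of Rota--Baxter type.
\[
\begin{array}{rl@{\qquad}rl}
(\mathrm R1)& xP(y) & (\mathrm R8)& P(x)y-xey+\lambda xy\\
(\mathrm R2)& P(x)y & (\mathrm R9)& xP(y)+P(x)y-xey+\lambda xy\\
(\mathrm R3)& xP(y)+yP(x) & (\mathrm R10)& xP(y)+P(x)y-xey-xye+\lambda xy\\
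(\mathrm R4)& P(x)y+P(y)x & (\mathrm R11)& xP(y)+P(x)y-xey-P(xy)+\lambda xy\\
(\mathrm R5)& xP(y)+P(x)y-P(xy) & (\mathrm R12)& xP(y)+P(x)y-xey-exy+\lambda xy\\
(\mathrm R6)& xP(y)+P(x)y+\lambda xy & (\mathrm R13)& c\,xey+\lambda xy\\
(\mathrm R7)& xP(y)-xey+\lambda xy & (\mathrm R14)& c\,yex+\lambda yx
\end{array}
\]

\subsection{Differential type}
Here the operator is written $D$, and a word is \defn{reduced} when it has no subword $D(uv)$ with $u$, $v\neq1$. So it is a product of factors $D^i(z)$, with $z$ a letter, and $c_k=D^k(1)$, with $k\geq1$. Let $N(x,y)$ be a combination of reduced words containing each of $x$ and $y$ once. A step replaces $D(uv)$, where $u$, $v\neq1$, by $N(u,v)$. Following~\cite{GSZ}, $N$ is of \defn{differential type} when the \defn{associator} $N(uv,w)-N(u,vw)$ rewrites to zero for all words $u$, $v$, $w\neq1$.

\subsection{Termwise termination}
Write $w\succ w'$ when the word $w'$ arises from $w$ by replacing a subword $P(u)P(v)$ by $P(m(u,v))$, for some monomial $m$ of $B$. In the differential case, replace $D(uv)$ by $m(u,v)$, for a monomial $m$ of $N$. We use $\succ^+$ for one or more such replacements, and $\succ^*$ for zero or more. We say that $B$ or $N$ \defn{terminates termwise} when there is no infinite $\succ$-chain. Then there is no infinite sequence of rewriting steps either.

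Every $B$ of degree at most one terminates termwise. Indeed, a replacement either lowers the degree, or preserves it and increases the sum of the nesting depths of the brackets. This sum is bounded in terms of the degree.

\begin{lemma}\label{Diamond}
If $B$ (respectively $N$) terminates termwise, then the following are equivalent:
\begin{enumerate}
\item[(i)] it is of Rota--Baxter (respectively differential) type;
\item[(ii)] the associator of three distinct letters $x$, $y$, $z$ rewrites to zero;
\item[(iii)] each polynomial rewrites to a unique combination of reduced words.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). For (ii)$\Rightarrow$(iii) we follow the proof of the Diamond Lemma~\cite{Bergman}, by induction along $\succ$. Two steps on a word which are disjoint or nested commute. The only other possibility is an overlap in a subword $P(u)P(v)P(w)$, respectively $D(uvw)$. Substitute $u$, $v$, $w$ into the rewriting given by~(ii). This expresses the difference between the two outcomes in terms of steps on words which lie strictly below the given one. By induction, both outcomes have the same reduced form.

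Now assume (iii). In the differential case the associator is the difference of two rewritings of $D(uvw)$. In the other case, its image under $P$ is the difference of two rewritings of $P(u)P(v)P(w)$, and $P$ commutes with taking reduced forms. So the associator has reduced form zero.
\end{proof}

\subsection{Sums and homogeneous components}\label{Sums}
Under these conditions, the reduced words in $x$, $y$, $z$ form a basis of an associative algebra $F$ with an operator.

In the Rota--Baxter case $P$ is injective on $F$, and $A=P(F)$ is the subalgebra spanned by the reduced brackets. The description of reduced words says that the canonical morphism
\[
(\K\oplus A)+\K\langle x,y,z\rangle\to F
\]
from the sum of unital algebras is an isomorphism. Call a letter in a word \defn{exposed} when it lies in no bracket. Then $F$ is graded by the sequence of exposed letters. A component with $n$ exposed letters is the tensor product of $n+1$ copies of $\K\oplus A$, which we call its \defn{slots}. Hence the equation
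\begin{equation}\label{Assoc}
B(B(x,y),z)=B(x,B(y,z))
\end{equation}
may be split according to the exposed letters, and to the slots containing the other letters.

In the differential case, $F$ is the sum of the free algebra $R=\K\langle c_1,c_2,\dots\rangle$ and one free algebra $\K\langle u,D(u),D^2(u),\dots\rangle$ for each letter $u$. The equation $N(xy,z)=N(x,yz)$ splits in the same way, with a copy of $R$ in each slot.

\section{Main result}\label{Main result}
This section leads up to Theorem~\ref{Theorem RB}, the classification for Rota--Baxter type. We first use termination to remove the constants in degree two and higher (Proposition~\ref{Constants}). After that we solve the components of~\eqref{Assoc}.

\subsection{Monomials and mirror images}
Each monomial of $B$ has the form $P^k(m)$, where $m$ is not a bracket; we call $k$ its \defn{level}. The monomial is \defn{direct} when $x$ precedes $y$, and \defn{reversed} otherwise. We may cut $m$ into a word $X$ containing $x$ and a word $Y$ containing $y$, each of the form $P^j(e_b\,u\,e_c)$ with $u$ the letter. A constant between two exposed letters may be given to either side. We call $X$ \defn{heavy} unless it is $x$ or $P(x)$, and similarly for $Y$.

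Put $B^{\op}(x,y)=B(y,x)$. The \defn{mirror image} of $B$ is $B^\op$ with all words read backwards. Taking mirror images preserves Rota--Baxter type, termwise termination, and the list (R1)--(R14).

\begin{proposition}\label{Constants}
Suppose that $B$ terminates termwise and has degree at least two. Then, up to mirror image, every monomial of $B$ is $P^k$ applied to one of
\[
xP^j(y)\quad(j\geq0),\qquad P(x)y,\qquad yx,\qquad P(y)x,\qquad yP(x).
\]
\end{proposition}
\begin{proof}
A replacement which uses a monomial of degree at least two raises the degree. The reduced constants are the $e_n$. Hence:
\begin{equation}\label{Growth}
\text{a non-reduced constant $w$ satisfies $w\succ^+e_n$ for some $n>\deg w$.}
\end{equation}
So for $i\geq2$ we have $X(e_{i-1})\succ^*e_n$ with $n\geq i-1$, and with $n\geq i+1$ when $X$ is heavy.

Write $(i,l)\rhd(i',l')$ when $e_ie_l\succ^+w$ for a word $w$ that contains a subword $e_{i''}e_{l''}$ with $i''\geq i'$ and $l''\geq l'$. Call a non-empty set $S$ of pairs of positive integers a \emph{trap} when, for each $(i,l)\in S$, we have $e_ie_l\succ^+w$ for a word $w$ containing some $e_{i'}e_{l'}$ with $(i',l')\in S$. A trap yields an infinite chain, so there are none.

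Let $i$, $l\geq2$. A reversed monomial with a heavy factor gives $(i,l)\rhd(l+1,i-1)$ or $(i,l)\rhd(l-1,i+1)$. Using it twice shows that $\{i,l\geq3\}$ is a trap. So the reversed monomials are as stated.

A direct monomial gives $(i,l)\rhd(i+1,l-1)$ if $X$ is heavy, and $(i,l)\rhd(i-1,l+1)$ if $Y$ is heavy. If both happen in $B$, we have the same trap. Up to mirror image, then, no cut of a direct monomial has a heavy $X$. If $X=P(x)$ and $Y$ is heavy, then $(i,l)\rhd(i,l+1)$, which again gives a trap. There remain the replacements
\[
P(u)P(v)\succ P^{k+1}\bigl(u\,P^j(e_b\,v\,e_c)\bigr),\qquad\text{where $b=0$ if $j=0$.}
\]
We exclude the five cases in which $b+c>0$.

\emph{Case $j=0$, $c\geq2$.} The single pair $(c-1,c)$ is a trap.

\emph{Case $j=0$, $c=1$.} Since $P(u)e\succ P^{k+1}(ue)$, we have $P^s(w)e\succ^*P^{s'}(we)$ for some~$s'$. Hence for $i$, $l\geq3$, the word $e_ie_l$ leads to one containing $e_{i-2}e_{l-2}ee$. Apply~\eqref{Growth} to $e_{i-2}e_{l-2}$ and to $ee$. This shows that $\{i,l\geq3\}$ is a trap.

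\emph{Case $j\geq1$, $c\geq1$.} For $i\geq2$ we have $(i,l)\rhd(i-1,2)$, and $(i,l)\rhd(i-1,l+2)$ if $l\geq2$. So for $n\geq3$, the word $e_ne_c$ leads to one containing $e_1e_l$ with $l\geq2n-2$. One more replacement produces $e_{l-1}e_c$, and $l-1\geq n$. Thus $\{(n,c)\mid n\geq3\}$ is a trap.

\emph{Case $j\geq1$, $c=0$, $b\geq2$.} For $l\geq2$, the word $e_be_l$ leads to one containing $e_{b-1}e_n$ with $n>l$, and then to one containing $e_be_{n-1}$. Thus $\{(b,l)\mid l\geq2\}$ is a trap.

\emph{Case $j\geq1$, $c=0$, $b=1$.} From $eP(w)\succ P^{k+j+1}(ew)$ we get $eP^t(w)\succ^*P^{t'}(ew)$. So for $t\geq1$,
\[
P(u)P^t(w)\succ^+P^{k+1}(uP^{t'}(ew))\quad\text{for some $t'\geq1$.}
\]
Doing this $i$ times, we see that $e_ie_l$ leads to a word containing $i$ copies of $e$ followed by $e_{l-1}$. Apply~\eqref{Growth} to the first $i-1$ copies, and to $ee_{l-1}$. This shows that $\{i\geq3,\ l\geq2\}$ is a trap.
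\end{proof}

\subsection{The components of associativity}\label{Components}
Up to and including Proposition~\ref{Reversed}, $B$ is of Rota--Baxter type, and either has degree at most one or is as in Proposition~\ref{Constants}. Sorting its monomials by exposed letters, we write $B=C+B_x+B_y+W$. Here $W\in A$, $C=C^++C^-$ and
\begin{align*}
C^+&=\lambda xy+a_1exy+a_2xey+a_3xye, & B_x&=x\rho(y)+\beta'P(y)x,\\
C^-&=\lambda'yx+a_1'eyx+a_2'yex+a_3'yxe, & B_y&=\beta P(x)y+\gamma'yP(x),
\end{align*}
with $\rho$ a polynomial in $P$ without constant term. The $a_i$ and $a_i'$ vanish if $\deg B\geq2$. For $k\geq1$, the part of $B$ of level $k$ is $P^k(B_k)$, where
\[
B_k=\alpha_kxy+\alpha_k'yx+x\rho_k(y)+\beta_kP(x)y+\beta_k'P(y)x+\gamma_k'yP(x).
\]
We now go through the components of~\eqref{Assoc}.

\emph{All letters exposed.} This component is
\begin{equation}\label{Exyz}
C(C(x,y),z)=C(x,C(y,z)).
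\end{equation}

\emph{Two letters exposed.} For $x$ and $y$ we find $B_x(C(x,y),z)=C(x,B_x(y,z))$. The position of $z$ separates from this the equations
\[
\beta'C^+(x,P(z)y)=0=\beta'P(z)C^+(x,y),\qquad C^-(x,y\rho(z))=0=C^-(x,y)\rho(z).
\]
If $\beta'\neq0$, the first gives $a_1=0$, and then the second gives $C^+=0$. If $\rho\neq0$, the third gives $a_3'=0$, and then the fourth gives $C^-=0$. The component of $y$ and $z$ is treated symmetrically. Altogether,
\begin{equation}\label{Exy}
C^+\neq0\ \Rightarrow\ \beta'=\gamma'=0,\qquad\qquad C^-\neq0\ \Rightarrow\ \rho=0,\ \beta=0.
\end{equation}
For $x$ and $z$ we find $C(B_x(x,y),z)=C(x,B_y(y,z))$. When $B$ has no reversed monomials, this says
\begin{equation}\label{Exz}
a_1(\rho-\beta P)=a_3(\rho-\beta P)=0,\qquad \rho(y)(\lambda+a_2e)=\beta(\lambda+a_2e)P(y).
\end{equation}

\emph{One letter exposed.} For $y$ we find $B_x(B_y(x,y),z)=B_y(x,B_x(y,z))$, whence
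\begin{equation}\label{Ey}
\gamma'\bigl(P(x)\rho(z)-\rho(z)P(x)\bigr)=0.
\end{equation}
For $x$ and for $z$ we find, respectively,
\begin{align*}
B_x(B_x(x,y),z)&=C(x,W(y,z))+B_x(x,B(y,z)),\\
B_y(x,B_y(y,z))&=C(W(x,y),z)+B_y(B(x,y),z).
\end{align*}
Consider the terms in which neither slot is a scalar. They give
\begin{equation}\label{Eslots}
\beta'\rho=0,\qquad\beta\gamma'=0,\qquad a_1W=a_3W=a_1'W=a_3'W=0.
\end{equation}
After renaming the letters, the remaining terms give
\begin{align}
\rho(x)\rho(y)-\rho(B)&=(\lambda+a_2e)W, & (\beta^2-\beta)P(B)&=W(\lambda+a_2e),\label{Edirect}\\
\beta'P(\beta'B^\op-B)&=W(\lambda'+a_2'e), & \gamma'P(\gamma'B^\op-B)&=(\lambda'+a_2'e)W.\label{Ereversed}
\end{align}

\begin{lemma}\label{Lemma C}
Either $C^+=0$ or $C^-=0$. If $C=C^+$, then~\eqref{Exyz} holds if and only if $a_1=a_3=0$ or, up to mirror image,
\[
a_3=0,\qquad a_1=a_2\neq0,\qquad \lambda e+a_1ee=0.
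\]
The same holds for $C=C^-$, with the primed coefficients.
\end{lemma}
\begin{proof}
Suppose that $C^+$ and $C^-$ are both non-zero. Each of the orders $yxz$, $zxy$, $xzy$, $yzx$ occurs on only one side of~\eqref{Exyz}. In the order $yxz$, the slot after $z$ gives $a_3=0$, and the slot between $y$ and $x$ gives $a_2'=0$. In the order $zxy$, the slot before $z$ gives $a_1'=0$, and the slot between $x$ and $y$ gives $a_2=0$. The first slot of $xzy$ gives $a_1=0$, and the last slot of $yzx$ gives $a_3'=0$. Then $\lambda\lambda'=0$, a contradiction.

Let $C=C^+$, and write $\varepsilon_i$ for a factor $e$ in the $i$-th slot. Then~\eqref{Exyz} reads
\begin{multline*}
(\lambda+a_1\varepsilon_0+a_2\varepsilon_2+a_3\varepsilon_3)(\lambda+a_1\varepsilon_0+a_2\varepsilon_1+a_3\varepsilon_2)\\
=(\lambda+a_1\varepsilon_0+a_2\varepsilon_1+a_3\varepsilon_3)(\lambda+a_1\varepsilon_1+a_2\varepsilon_2+a_3\varepsilon_3).
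\end{multline*}
The mixed terms give $a_1a_3=a_1(a_1-a_2)=a_3(a_3-a_2)=0$. Given this, the other terms amount to $a_1(\lambda e+a_1ee)=a_3(\lambda e+a_3ee)=0$. For $C^-$, exchange the two arguments.
\end{proof}

\subsection{Monomials of positive level}
The next three lemmas deal with $W$ and with high powers of $P$. We repeatedly use that if $W\neq0$, then $W$ and $P(B)$ are linearly independent, because their degrees differ.

\begin{lemma}\label{Lemma W}
\begin{enumerate}
\item If $B_x=B_y=0$, then $W=0$.
\item If $B-W$ has no reversed monomials, then $W$ has none either.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $k\geq1$ be minimal with $B_k\neq0$. The component of~\eqref{Assoc} without exposed letters is $W(B(x,y),z)=W(x,B(y,z))$. Cancel $P^k$. The terms in which only $z$ is now exposed give
\[
(\alpha_kW+\beta_kP(B))\,z+z\,(\alpha_k'W+\gamma_k'P(B))=0,
\]
so these four coefficients vanish. Those in which only $x$ is exposed then give $\rho_k(B)=0$ and $\beta_k'P(B)=0$. Hence $B_k=0$, a contradiction.

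(2) Let $k\geq1$ be the least level of a reversed monomial. Rewriting never lowers the number of brackets containing both $x$ and $z$. A step which exchanges the order of $x$ and $z$ leaves at least $k+1$ such brackets. So on either side of~\eqref{Assoc}, a word $P^k(za)$ or $P^k(ax)$ with $a\in A$ can only arise when the outer $B$ contributes a reversed monomial of level $k$.

The terms $P^k(za)$ are $P^k\bigl(z(\alpha_k'W+\gamma_k'P(B))\bigr)$ on the left. There are none on the right, since $B_y(y,z)=\beta P(y)z$. So $\alpha_k'=\gamma_k'=0$. The terms $P^k(ax)$ are then $\beta_k'P^k(P(B)x)$ on the right. There are none on the left, since $B_x(x,y)=x\rho(y)$. So $\beta_k'=0$ as well, a contradiction.
\end{proof}

For $f\in\K[p]$ we abbreviate $f(P)(w)$ to $f\cdot[w]$.

\begin{lemma}\label{Lemma J}
If $B$ has no constants and no reversed monomials, then it has no monomial $P^k(xP^j(y))$ with $j\geq2$.
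\end{lemma}
\begin{proof}
Let $J\geq2$ be the largest such $j$, and let $h\cdot[xP^J(y)]$, with $h\neq0$, be the corresponding part of $B$. The \emph{height} of a word is the number of brackets which contain $z$ and no other letter.

On the right of~\eqref{Assoc} all heights are at most $J$. Indeed, in $B(y,z)$ a bracket $P^j(z)$ is directly preceded by the letter $y$, so it never takes part in a step.

For a letter $u$ and $n\geq1$, induction gives
\[
P^i(u)P^n(z)=(ph)^i\cdot[uP^{n+i(J-1)}(z)]+\text{words of smaller height}.
\]
Let $H\geq J$ be the largest number of brackets around $y$ in a monomial of $B$. On the left of~\eqref{Assoc}, all heights are at most $n=J+H(J-1)$. This value is reached only when the outer $B$ contributes its part $h\cdot[xP^J(y)]$, and the inner $B$ contributes $P^H(P(x)y)$ or some $P^l(xP^j(y))$ with $l+j=H$. The contributions are non-zero multiples of, respectively,
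\[
h(ph)^H\cdot[P(x)yP^n(z)]\qquad\text{and}\qquad h(ph)^l\cdot\bigl[x\,\bigl((ph)^j\cdot[yP^n(z)]\bigr)\bigr].
\]
They are linearly independent, because the polynomials $(ph)^j$ have distinct degrees. So the height $n>J$ occurs on the left, a contradiction.
\end{proof}

\begin{lemma}\label{Lemma Nijenhuis}
Suppose that $W\neq0$ and $B=m+\eta m^\op$, where $\eta\in\{0,1\}$ and
\[
m=f\cdot[xy]+g\cdot[P(x)y]+h\cdot[xP(y)].
\]
If $\eta=1$, assume that $g(0)=0$ and $h(0)=1$. Then $\eta=0$ and $B$ is \textup{(R5)}.
\end{lemma}
\begin{proof}
Put $\sigma=g+\eta h$ and $\tau=h+\eta g$. Note that brackets commute when $\eta=1$. For a letter $u$ and $l\geq1$ we therefore have
\begin{align*}
B(P^l(u),z)&=f\cdot[P^l(u)z]+g\cdot[P^{l+1}(u)z]+p\tau\cdot[B(P^{l-1}(u),z)]+\cdots,\\
B(x,P^l(u))&=p\sigma\cdot[B(x,P^{l-1}(u))]+\cdots.
\end{align*}
In the terms omitted from the first line, $z$ precedes $u$. In those omitted from the second, $u$ lies in a bracket without $x$.

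Write $B=\sum_{l=0}^{\kappa}P^l(B_l)$ by levels, with $B_\kappa\neq0$ and $\kappa\geq1$. In~\eqref{Assoc} we compare the words $P^n(P^d(u)z)$, where $d\geq1$ and $u$ is a word in $x$ and $y$ which is not a bracket. On the left, those with $d\geq\kappa$ add up to
\[
g\cdot[P^{\kappa+1}(B_\kappa)z]+(f+p\tau g)\cdot[P^\kappa(B_\kappa)z]+g\cdot[P^\kappa(B_{\kappa-1})z].
\]
On the right, such words come only from $P(x)P(y)z$. By the second formula, they add up to $g\,g(p\sigma)\cdot[P(B(x,y))z]$. Hence
\[
g=g\,g(p\sigma),\qquad f=-p\tau g,\qquad\text{and symmetrically}\quad h=h\,h(p\tau).
\]
If $g\neq0$, then $\sigma\neq0$ by our assumptions, so $g(p\sigma)=1$ forces $g=1$. Likewise $h\in\{0,1\}$. If $\eta=1$, this gives $g=f=0$ and $h=1$, against $\kappa\geq1$. So $\eta=0$ and $f=-pgh$. Now $\kappa\geq1$ forces $g=h=1$.
\end{proof}

\subsection{The exceptions in characteristic two}
When $\kar(\K)=2$ we need five more families. In the first four, $a\neq0$ and $\lambda(a+1)=0$:
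\[
\begin{array}{rl@{\qquad}rl}
(\mathrm T1)&\lambda xy+a(exy+xey)&(\mathrm T3)&\lambda yx+a(eyx+yex)\\
(\mathrm T2)&\lambda xy+a(xey+xye)&(\mathrm T4)&\lambda yx+a(yex+yxe).
\end{array}
\]
In the fifth, $\lambda\neq0$ and $\Delta(x,y)=\lambda xy+P(x)y+xP(y)$:
\[
(\mathrm T5)\quad\Delta(y,x)+\lambda^{-1}P\bigl(\Delta(x,y)+\Delta(y,x)\bigr).
\]
Together they are closed under mirror images.

\begin{proposition}\label{Direct}
If $B-W$ has no reversed monomials, then $B$ belongs to the list \textup{(R1)--(R14)}, or $\kar(\K)=2$ and $B$ is \textup{(T1)} or \textup{(T2)}.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lemma W}, $B$ has no reversed monomials. If $\deg B\geq2$, then Lemma~\ref{Lemma J} gives $W\neq0$, and Lemma~\ref{Lemma Nijenhuis} gives (R5), whose degree is one. So $\deg B\leq1$, say $\rho=\gamma P$ and $W=\nu P(xy)$. We may assume $B\neq0$. The rewriting rule gives
\begin{align*}
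eP(u)&=P\bigl(\lambda u+(a_1+a_2+\beta)eu+a_3ue+(\gamma+\nu)P(u)\bigr),\\
P(u)e&=P\bigl(\lambda u+a_1eu+(a_2+a_3+\gamma)ue+(\beta+\nu)P(u)\bigr).
\end{align*}

Suppose $\nu\neq0$. Then $a_1=a_3=0$ by~\eqref{Eslots}. If $a_2=0$, Lemma~\ref{Lemma Nijenhuis} gives (R5). Otherwise the first equation of~\eqref{Edirect} is
\[
(\gamma^2-\gamma)P(B)=\nu P\bigl(\lambda(1+a_2)xy+a_2(a_2+\beta)exy+a_2(\gamma+\nu)P(xy)\bigr).
\]
The word $P(xey)$ shows that $\gamma^2=\gamma$, whence $a_2=-\beta$ and $\nu=-\gamma$. Symmetrically, $\beta^2=\beta$ and $a_2=-\gamma$. So $\beta=\gamma=1$ and $a_2=\nu=-1$, which is (R11).

Suppose $\nu=0$. Then $\beta$, $\gamma\in\{0,1\}$ by~\eqref{Edirect}.

If $\beta=\gamma=0$, then $ee=\lambda e+(a_1+a_2+a_3)e_2$. Lemma~\ref{Lemma C} gives (R13) or, up to mirror image, $a_3=0$ and $a_1=a_2=a\neq0$ with $\lambda(1+a)e+2a^2e_2=0$. The latter is~(T1).

If $\gamma=1$ and $\beta=0$, then~\eqref{Exz} gives $a_1=a_3=0$ and $P(y)(\lambda+a_2e)=0$. This means that $\lambda(1+a_2)=a_2(1+a_2)=0$, so $B$ is (R1) or (R7). The mirror case gives (R2) and (R8).

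If $\beta=\gamma=1$, then~\eqref{Exz} gives
\[
0=a_2(eP(y)-P(y)e)=a_2(a_2+1)P(ey-ye).
\]
So $a_2\in\{0,-1\}$. By Lemma~\ref{Lemma C}, $a_1$ and $a_3$ lie in $\{0,a_2\}$, and their product is zero. We obtain (R6), (R9), (R10) or (R12).
\end{proof}

\begin{proposition}\label{Reversed}
If $B-W$ has a reversed monomial, then $B$ is \textup{(R3)}, \textup{(R4)} or \textup{(R14)}, or $\kar(\K)=2$ and $B$ is \textup{(T3)}, \textup{(T4)} or \textup{(T5)}.
\end{proposition}
\begin{proof}
First let $C^-=0$. Then $\beta'$ or $\gamma'$ is non-zero, so $C=0$ by~\eqref{Exy}. By~\eqref{Ereversed}, $B$ is a scalar multiple of $B^\op$. Hence no monomial $P^k(xP^j(y))$ with $j\geq2$ occurs, and we may take mirror images to assume that $\gamma'\neq0$. From $B=\gamma'B^\op$ we get $\rho=\gamma'^2P$. Now~\eqref{Ey} gives $B=B^\op$, so that $\gamma'=1$, and~\eqref{Eslots} gives $\beta=\beta'=0$. Lemma~\ref{Lemma Nijenhuis} shows that $W=0$, so $B$ is (R3).

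Now let $C^-\neq0$. Then $C^+$, $\rho$ and $\beta$ vanish, by Lemma~\ref{Lemma C} and~\eqref{Exy}. If $\beta'=\gamma'=0$, then $B=C^-$ by Lemma~\ref{Lemma W}. As in the previous proof, Lemma~\ref{Lemma C} then gives (R14), (T3) or (T4).

Suppose that $\gamma'\neq0$; the argument for $\beta'\neq0$ is symmetric. The left-hand side of the second equation in~\eqref{Ereversed} contains $P(xP(y))$. If $\deg B\leq1$, then $x$ and $y$ are adjacent in every word on the right. So $\deg B\geq2$, there are no constants, $\lambda'\neq0$ and
\[
\lambda'W=\gamma'P(S),\qquad\text{where } S=\gamma'B^\op-B.
\]
Here $\deg S<\deg W=\deg B$, so the terms of top degree in $\gamma'B^\op$ and $B$ agree. This implies $\gamma'^2=1$. Then $S^\op=-\gamma'S$, whence $W^\op=-\gamma'W$. With $B_0=B-W$ we obtain
\[
\lambda'W=\gamma'P(\gamma'B_0^\op-B_0)-2\gamma'P(W).
\]
The degree of $P(W)$ exceeds those of the other two terms, so $\kar(\K)=2$ and $\gamma'=1$. Since $W\neq0$, the first equation in~\eqref{Ereversed} shows that $\beta'\neq0$, and in the same way $\beta'=1$. The displayed formula for $W$ now says that $B$ is (T5).
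\end{proof}

\begin{proposition}\label{Char two}
If $\kar(\K)=2$, then \textup{(T1)--(T5)} terminate termwise and are of Rota--Baxter type.
\end{proposition}
\begin{proof}
The first four have degree one. For them $ee$ rewrites to $\lambda e$, so the computation in Lemma~\ref{Lemma C} verifies condition (ii) of Lemma~\ref{Diamond}.

For (T5), give $1$ and the letters weight $1$, let weights multiply in products, and let $P$ add $2$ to the weight. If $u$ and $v$ have weights $r$ and $s$, then $P(u)P(v)$ has weight $rs+2r+2s+4$. Each $P(m(u,v))$ has weight at most $rs+2\max(r,s)+4$. This proves termwise termination.

By rescaling $P$, we may assume that $\lambda=1$. Put $Q=1+P$, $Z=P(z)$ and $[u,v]=uv+vu$. Further put $d=\Delta(x,y)$, $d'=\Delta(y,x)$, $n=d+d'$, and
\[
b=B(x,y)=d'+P(n),\qquad b'=B(y,x)=d+P(n).
\]
The rule applies in at most one place in each word below, so no ambiguity arises. We have
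\[
B(b,z)=zQ(b)+Zb+P\bigl([Q(b),z]+[b,Z]\bigr).
\]
With $\Gamma=\Delta(n,z)+\Delta(z,n)$, the product $ZP(n)$ rewrites to $P(\Delta(n,z))+P^2(\Gamma)$, while $[P(n),Z]$ rewrites to $P(\Gamma)$. The two copies of $P^2(\Gamma)$ cancel, and $B(b,z)$ becomes
\[
Q\bigl(zQ(b)+Zd'\bigr)+P\bigl(Q(b')z+dZ\bigr).
\]
Now $Q(b)=d'+P(b')$ is the reduced form of $d'+P(y)P(x)$, and $Q(b')$ is that of $d+P(x)P(y)$. Let $T(x,y,z)$ be the sum of the seven words obtained from $xyz$ by applying $P$ to each of at most two of its letters. We have shown that $B(B(x,y),z)$ has the same reduced form as
\[
Q(T(z,y,x))+P(T(x,y,z)).
\]
This expression is unchanged when words are read backwards and $x$ is exchanged with~$z$. As $B$ is its own mirror image, $B(x,B(y,z))$ has that reduced form as well.
\end{proof}

\subsection{The classification}
All cases have now been covered.

\begin{theorem}\label{Theorem RB}
Over any field $\K$, the following are equivalent:
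\begin{enumerate}
\item[(i)] $B$ is of Rota--Baxter type and terminates termwise;
\item[(ii)] $B$ is one of \textup{(R1)--(R14)}, or $\kar(\K)=2$ and $B$ is one of \textup{(T1)--(T5)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{Constants}, \ref{Direct} and~\ref{Reversed} show that (i) implies (ii). The families (R1)--(R14) are of Rota--Baxter type by~\cite{GGSZ}, and terminate termwise because their degree is at most one. The others are covered by Proposition~\ref{Char two}.
\end{proof}

\section{Identities of differential type}\label{Differential}
The \defn{order} of $N$ is the largest $i$ such that $D^i(x)$ or $D^i(y)$ occurs in it. A \defn{multiplication operator} is a map $\theta(u)=\sum_ir_iur_i'$ with $r_i$, $r_i'\in R$. Given $\theta$, we put $E=D+\theta$. We say that $N$ \defn{has the form} $E(xy)=N'$ when $N=N'-\theta(xy)$.

\begin{lemma}\label{Termination D}
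$N$ terminates termwise if and only if it has order at most one or contains no constants.
\end{lemma}
\begin{proof}
The \emph{leaves} of a word are its letters and its occurrences of $D(1)$. A reduced word has as many factors as leaves. A replacement never lowers the number of leaves, and raises it precisely when the monomial used contains a constant.

Suppose that $N$ terminates termwise, has order at least two and contains a constant. Let $w$ be reduced, with $n\geq3$ factors. One replacement turns $D(w)$ into a word containing $D(D(w'))$, where $w'$ is reduced and has $n-1$ factors. Using first a monomial with a constant, we get $D(w')\succ^+w''$ for a reduced word $w''$ with at least $n$ factors. Repeating this with $D(w'')$ produces an infinite chain, a contradiction.

If $N$ has no constants, a replacement trades one bracket for brackets with fewer leaves, and all other brackets keep their number of leaves. So all chains are finite.

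If the order is at most one, give letters weight $1$ and let weights add in products. Give $D(u)$ the weight $\varphi(r)$ when $u$ has weight $r$, where $\varphi(0)=\varphi(1)=1$ and $\varphi(r)=L^r$ for $r\geq2$. Each $c_k$ has weight $1$. Suppose that each monomial of $N$ has at most $\kappa$ constant factors, and take $L=\kappa+3$. Then $\varphi(r+s)>\varphi(r)+\varphi(s)+\kappa$ for $r$, $s\geq1$, so every replacement lowers the weight.
\end{proof}

\begin{proposition}\label{Order one}
An $N$ of order at most one is of differential type if and only if, for some multiplication operator $\theta$ and some $\pi\in R$, it has one of the forms
\[
\begin{array}{rl@{\qquad}rl}
(\mathrm D1)&E(xy)=E(x)\pi E(y)&(\mathrm D4)&E(xy)=xE(y)\\
(\mathrm D2)&E(xy)=E(y)\pi E(x)&(\mathrm D5)&E(xy)=E(x)y+xE(y).\\
(\mathrm D3)&E(xy)=E(x)y
\end{array}
\]
\end{proposition}
\begin{proof}
By Lemmas~\ref{Diamond} and~\ref{Termination D}, the condition is that $N(xy,z)=N(x,yz)$ once $D(xy)$ and $D(yz)$ have been expanded. This condition is unchanged on passing from $D$ to $E$, and the five forms clearly satisfy it.

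For $q=\sum r\otimes r'\otimes r''\in R^{\otimes3}$, write $q[u,v]=\sum r\,u\,r'\,v\,r''$. Grade $R$ by the number of factors. Tensor products of copies of $R$ and its opposite are domains. So a composite of two non-zero expressions of this kind is non-zero, and degrees add in each slot. Write the direct part of $N$ as
\[
p[Dx,Dy]+a[Dx,y]+b[x,Dy]+q[x,y].
\]

First suppose that $N$ has no reversed part. Among the components of the condition are
\begin{align}
p[p[Dx,Dy],Dz]&=p[Dx,p[Dy,Dz]],\label{d1}\\
p[a[Dx,y],Dz]&=p[Dx,b[y,Dz]],\label{d2}\\
a[a[Dx,y],z]&=p[Dx,q[y,z]]+a[Dx,yz],\label{d3}\\
a[q[x,y],z]+q[xy,z]&=b[x,q[y,z]]+q[x,yz].\label{d4}
\end{align}

Let $p\neq0$. The degrees of the outer slots in~\eqref{d1} show that $p[u,v]=u\pi v$ with $\pi\in R$. By~\eqref{d2}, $a[u,v]=u\theta_1(v)$ and $b[u,v]=\theta_2(u)v$, for multiplication operators with $\theta_1(y)\pi=\pi\theta_2(y)$. Right multiplication by $\pi$ is injective, so $\theta_1\in\pi R\otimes R$. Thus $\theta_1(y)=\pi\theta(y)$ and $\theta_2(y)=\theta(y)\pi$ for some $\theta$. After passing to $E=D+\theta$ we have $a=b=0$, and then $q=0$ by~\eqref{d3}. This is (D1).

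Let $p=0$. In~\eqref{d3}, the degrees of the first slot and of the slot between $y$ and $z$ show that $a$ is a scalar. So $a\in\{0,1\}$, and symmetrically $b\in\{0,1\}$. If $a=b=0$, then~\eqref{d4} says that the middle slot of $q$ is scalar, which is (D1) with $\pi=0$. If $a=1$, apply the augmentation $R\to\K$ to the last slot. This turns $q[u,z]$ into $\theta(u)z$ for some $\theta$, and turns~\eqref{d4} into
\[
q[x,y]=\theta(x)y+b\,x\theta(y)-\theta(xy).
\]
We get (D3) or (D5). The remaining case is symmetric and gives (D4).

Now suppose that the reversed part of $N$ is non-zero. The order $yxz$ occurs only in $N(xy,z)$, and gives $p=a=0$. The order $xzy$ gives $b=0$. The order $xyz$ then gives $q[xy,z]=q[x,yz]$. So after passing to a suitable $E$, the direct part is zero. The orders $zxy$ and $yzx$ now show that every monomial contains $E(x)$ and $E(y)$. Finally, the order $zyx$ is an equation like~\eqref{d1}, and gives (D2).
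\end{proof}

\subsection{Higher order}
The words $D^i(x)D^j(y)$ and $D^j(y)D^i(x)$ span a free $\K[s,t]$-module with basis $xy$, $yx$, where $s$ applies $D$ to $x$ and $t$ applies $D$ to $y$. An $N$ without constants may thus be written as $f\,xy+g\,yx$ with $f$, $g\in\K[s,t]$. Put $f^T(s,t)=f(t,s)$.

\begin{proposition}\label{Higher order}
An $N$ without constants and of order at least two is of differential type if and only if, for some $\mu\in\K$ and $E=D-\mu$, it has the form
\[
(\mathrm D6)\quad E(xy)=f\,xy+g\,yx,\qquad f,g\in s^2t^2\K[s,t],\quad f^T=-f,\quad gg^T=ff^T,
\]
where $s$ and $t$ now apply $E$.
\end{proposition}
\begin{proof}
For $N=f\,xy+g\,yx$, the operator $D$ acts on the above module by the matrix
\[
M=\begin{pmatrix}f&g^T\\ g&f^T\end{pmatrix}.
\]
In the situation of (D6), the matrix of $E$ has zero trace and determinant, so $E^2(xy)$ rewrites to zero. Hence $N(xy,z)$ and $N(x,yz)$ both rewrite to $\mu xyz$, and Lemma~\ref{Diamond} applies.

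Conversely, let $N$ be of differential type, and let $r$ apply $D$ to $z$. If $g=0$, then $f(f(s,t),r)=f(s,f(t,r))$. The degrees in $s$ and in $r$ show that the order is at most one. So $g\neq0$, and the characteristic polynomial $\chi$ of $M$ is its minimal polynomial. The coefficients of $\chi$ are symmetric in $s$ and $t$. Hence for each polynomial $h$ in one variable over $\K$, we have $h(M)=\alpha_h+\beta_hM$ with $\alpha_h$ and $\beta_h$ symmetric polynomials, and
\[
h(D)(xy)=(\alpha_h+\beta_hf)\,xy+\beta_hg\,yx.
\]
Write $f=\sum f_i(s)f_i'(t)$ and $g=\sum g_i(s)g_i'(t)$ with as few terms as possible. The orders $yxz$ and $xzy$ give $\beta_h=0$ for $h=f_i$, $f_i'$. The orders $zxy$ and $yzx$ give $\alpha_h=-\beta_hf$ for $h=g_i$, $g_i'$. The order $zyx$ gives
\[
\sum\beta_{g_i}(s,t)\,g(s,t)\,g_i'(r)=\sum g_i(s)\,\beta_{g_i'}(t,r)\,g(t,r).
\]
By the degree in $s$, the polynomial $\beta_{g_i}$ does not involve $s$. Being symmetric, it is a scalar. So is $\beta_{g_i'}$, by the degree in $r$. Therefore, on the span $V$ of the $g_i$ and $g_i'$,
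\[
h(M)=\beta_h(M-f)\qquad\text{with $\beta_h\in\K$.}
\]

Suppose first that $h\mapsto h(M)$ is injective. Then $V$ is spanned by a single $h$, which is not constant, and $\beta=\beta_h\neq0$. So $g=c\,h(s)h(t)$ with $c\in\K$, and $f=-\alpha_h/\beta$ is symmetric. Thus $M=f+gS$ and $h(M)=\beta gS$, where $S$ exchanges the two basis vectors. Applying this to $xy\pm yx$, we get
\[
h(f\pm g)=\pm\beta c\,h(s)h(t).
\]
So $f+g$ and $f-g$ have degree one in each of $s$ and $t$. If $\kar(\K)\neq2$, the order of $N$ is at most one, which we excluded.

If $\kar(\K)=2$, put $\ell=f+g$. Since $(S-1)^2=0$, we have $h(M)=h(\ell)+\dot h(\ell)g(S-1)$, with $\dot h$ the derivative of $h$. So $\dot h=\beta$, and the roots of $h$ are simple. For each root $s_0$ we have $h(\ell(s_0,t))=0$, so $\ell(s_0,t)$ does not depend on $t$. This can happen for at most one $s_0$. Hence $\deg h=1$, and again the order is at most one.

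So $\chi$ divides a non-zero polynomial over $\K$. Then its coefficients lie in $\K$, and so do all $\alpha_h$ and $\beta_h$. If $\beta_h\neq0$ for some $h\in V$, then $f$ is a scalar. So is $gg^T=ff^T-\det M$, and the order is zero. Therefore $\chi$ divides every element of $V$, and $\chi(s)\chi(t)$ divides $g$.

The order $xyz$ gives $\sum\alpha_{f_i}f_i'(r)=\sum\alpha_{f_i'}f_i(s)$, so both sides equal some $\mu\in\K$. These sums are the remainders of $f$ modulo $\chi$ in its first and second variable. Hence $\chi(s)\chi(t)$ divides $f-\mu$, and so it divides every entry of $M-\mu$. The trace and determinant of $M-\mu$ are scalars, so they vanish. Thus $\chi(s)=(s-\mu)^2$, and we have~(D6).
\end{proof}

\begin{theorem}\label{Theorem D}
Over any field $\K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $N$ is of differential type and terminates termwise;
\item[(ii)] $N$ has one of the forms \textup{(D1)--(D6)}.
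\end{enumerate}
\end{theorem}
\begin{proof}
Combine Lemma~\ref{Termination D} with Propositions~\ref{Order one} and~\ref{Higher order}.
\end{proof}

\begin{remark}
The six families conjectured in~\cite{GSZ} are instances of (D1)--(D5) for special $\theta$ and scalar $\pi$. They do not exhaust these forms: for example, $D(xy)=D(x)D(1)D(y)$ is not among them. Nor are the instances of (D6) of order at least two, such as $f=g=s^2t^2(s-t)$.
\end{remark}

\section{Rewriting with cancellation}\label{Cancellation}
Distinct monomials of $B$ may become equal when $1$ is substituted for a letter. If they then cancel, the rewriting can terminate without terminating termwise. We finish by showing that this really produces new identities.

\begin{proposition}\label{Counterexample}
Let $(c_{kj})_{k,j\geq1}$ be a finitely supported family in $\K$ such that $\sum_{k+j=n}c_{kj}=0$ for every $n$. Then
\[
B=\sum_{k,j\geq1}c_{kj}\,P^k\bigl(xP^j(ey)\bigr)
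\]
is of Rota--Baxter type.
\end{proposition}
\begin{proof}
We have $B(1,v)=0$, so a word in which $e$ is followed by a bracket rewrites to zero in one step. Every monomial of $B(u,B(v,w))$ is of this kind. Every monomial of $B(B(u,v),w)$ contains a subword $P(u')P^j(ew)$, and rewriting it produces only words of this kind. So the associator rewrites to zero.

For termination, it suffices to exclude an infinite chain of replacements
\[
P(u)P(v)\succ P^{k+1}\bigl(uP^j(ev)\bigr)\qquad\text{with $u\neq1$.}
\]
Along such a chain, mark each newly created $e$. By induction, a marked $e$ is always preceded by an opening parenthesis or by another marked $e$. Since $u\neq1$, it is never one of the two factors in a replacement. So we may regard it as a letter.

Now call a closing parenthesis directly followed by an opening one a \emph{valley}. Its \emph{size} is the number of consecutive closing parentheses which end there. A replacement creates no valleys. It either removes the valley at which it is made, or lowers the size of that valley by one and leaves the valleys to its left unchanged. So either the number of valleys drops, or their sequence of sizes decreases lexicographically. Hence the chain is finite.
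\end{proof}

\subsection{}
The smallest non-zero instance is
\[
B=P^2\bigl(xP(ey)\bigr)-P\bigl(xP^2(ey)\bigr).
\]
It has degree four, and so lies beyond the computations behind the conjectured list. The polynomials in Proposition~\ref{Counterexample} form a vector space of infinite dimension. Thus, for the definition of~\cite{GGSZ} as it stands, the conjecture fails over every field, and no finite list of polynomial families with finitely many parameters is complete.

\subsection{}
The hypothesis of Theorem~\ref{Theorem D} cannot simply be dropped either. Take
\[
N=c_1\bigl(c_3D^2(x)-D^2(x)c_3\bigr)D^2(y).
\]
Then $N(c_1,w)=0$, so $D^2(uv)$ rewrites to zero, and so does the associator. This $N$ has order two and contains constants, so it has none of the forms (D1)--(D6). We leave open the description of all identities which do not terminate termwise.

\end{document}
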